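\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Span}{span}
\def\endpf{$\blacksquare$\medskip}

\begin{document}

\title[Commuting billiards]
{Closure relation for commuting billiards:\\ rigidity in all spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabachnikov conjectured that two nested convex billiard tables with commuting billiard maps are confocal ellipsoids. Glutsyuk proved this for piecewise $C^4$ curves in the Euclidean plane, and for $C^2$ hypersurfaces in space forms of dimension at least three. We settle the remaining cases, the two-sphere and the hyperbolic plane. The proof works in all dimensions and for all values of the curvature at once, and only requires strictly convex tables of class $C^1$. It rests on the closure relation from the Lagrangian theory of commuting maps. On surfaces we also prove a stronger statement, new already in the Euclidean plane: two nested smooth tables of positive curvature are confocal ellipses as soon as they share a sequence of caustics converging to the inner boundary. Finally, we show that commuting outer billiards in the hyperbolic plane come from conics lying in one pencil with the absolute.
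\end{abstract}

\maketitle

\section{Introduction}

Commutativity is one of the most tangible signs of integrability of a discrete time system, and billiards provide a classical instance. A convex table acts on oriented lines by reflection, and the maps defined by two confocal ellipsoids commute. The same holds on the sphere and in the hyperbolic space; see \cite{V}, \cite{G2} for confocal billiards in these geometries. Tabachnikov's commuting billiard conjecture \cite{T1}, \cite{T3} asserts that there are no other commuting pairs.

Tabachnikov proved the analogous statement for outer billiards in the Euclidean plane \cite{T1}. For ordinary billiards, the known results are due to Glutsyuk and come from two unrelated methods. In the Euclidean plane, he established the conjecture for piecewise $C^4$ curves, as a consequence of his classification of complex analytic billiards with an open set of quadrilateral orbits \cite{G1}. In dimensions $d\ge 3$, he treated strictly convex $C^2$ tables in all space forms \cite{G2}. That proof goes through Berger's theorem \cite{B} that only quadrics have caustics (for arbitrary convex bodies in the Euclidean space, see Gruber \cite{Gr}). Berger's theorem fails on surfaces, where the string construction turns any convex curve into a caustic. To our knowledge, the problem has remained open on the two-sphere and in the hyperbolic plane, and also in the Euclidean plane for curves of lower smoothness.

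In the present paper we solve it with the help of the variational theory of commuting maps, developed by Suris \cite{S} following Lobb and Nijhoff \cite{LN}. In this theory, two commuting maps generate a solution on the multi-time $\bbZ^2$, and their Lagrangians form a discrete 1-form. The key observation \cite[Theorem 7]{S} is that the action around an elementary square is constant on solutions, because its gradient consists of the equations of motion at the four corners. For billiards, the action is a length, and the constant turns out to be zero. This upgrades an identity between four reflections of a single line to an identity between four reflections of the whole space, which is rigid enough to determine the tables.

In sections \ref{sect: results}, \ref{sect: proofs}, we carry this out for strictly convex $C^1$ tables in a space form of any dimension $d\ge2$. For confocal conics, the intermediate statements are versions of classical theorems on circumscribed quadrilaterals and on the common bisector of pairs of tangents (cf. \cite{IT}). The point is that they follow from commutativity alone. The last step is a converse to Desargues' involution theorem. Its proof borrows a device familiar from converses to Abel's theorem \cite{Gri}, \cite{W}: one differentiates along the pencil of lines through an intersection point.

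In sections \ref{sect: inf results}, \ref{sect: inf proofs}, we show that on surfaces it suffices to have commutativity to infinite order along a single curve in the phase space. As a consequence, a sequence of common caustics accumulating at the inner table forces both tables to be ellipses. Related results in the Euclidean plane need continuous families of caustics. Poritsky \cite{P} and Amiran \cite{A} consider a family of curves each of which is a caustic for the larger ones, and the recent preprint \cite{O} on the Birkhoff conjecture considers one table with a full collar of caustics. We need two tables, but the sequence of caustics may be arbitrarily sparse. In section \ref{sect: outer}, the method is applied to outer billiards in the hyperbolic plane.

\section{Basic construction for commuting tables}
\label{sect: results}

Let $X$ be the space form of dimension $d\ge 2$ and curvature $\kappa\in\{0,1,-1\}$. We realize it in $V=\bbR^{1+d}$ as the component of
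\[
\{x=(x_0,x'):\ x_0^2+\kappa|x'|^2=1\}
\]
containing $(1,0)$. Geodesics are cut out by two-dimensional subspaces of $V$, so they are straight lines in the affine chart $x'/x_0$. The distance in $X$ is denoted by $|AB|$. For a covector $\xi=(\xi_0,\xi')\in V^*$, set
\[
Q(\xi)=\kappa\xi_0^2+|\xi'|^2,\qquad \xi^\sharp=(\kappa\xi_0,\xi')\in V.
\]
A hyperplane of $X$ is given by $\xi(x)=0$ with $Q(\xi)=1$, and the reflection in it is
\begin{equation}\label{eq: reflection}
R_\xi x=x-2\xi(x)\xi^\sharp.
\end{equation}

A {\em table} is a compact strictly convex body $K\subset X$ with $C^1$ boundary. For $\kappa=1$ it is supposed to lie in the hemisphere $x_0>0$. The tangent hyperplane at $A\in\partial K$ is represented by the covector $a$ with $Q(a)=1$ and $a\le 0$ on $K$. We always use a capital letter for the point and the same small letter for the covector. Two tables are {\em confocal ellipsoids} if there is a quadratic form $q$ on $V^*$ such that their tangent hyperplanes are given by $q=\lambda_1Q$ and $q=\lambda_2Q$, respectively. For $\kappa=0$ and $q=\sum_{j\ge1} c_j\xi_j^2-\xi_0^2$, this is the usual family $\sum_j x_j^2/(c_j-\lambda)=1$.

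Consider two nested tables, $K_1\subset\Int K_2$. The billiard map $T_i$ acts on oriented geodesics. If $L$ meets $\Int K_i$, then $T_iL$ is the reflection of $L$ in the tangent hyperplane at the point where $L$ leaves $K_i$. Otherwise $T_iL=L$. Both maps are homeomorphisms. Let $\cU$ be the set of oriented geodesics meeting $\Int K_1$.

\begin{definition}
The tables $K_1$, $K_2$ {\em commute} if $T_1T_2L=T_2T_1L$ for all $L\in\cU$.
\end{definition}

In this case $T_2\,\cU\subset\cU$. Indeed, if $L\in\cU$ and $T_2L\notin\cU$, then $T_2L=T_2T_1L$, so that $T_1L=L$, which is impossible. Thus any $L\in\cU$ generates an elementary square $L$, $T_1L$, $T_2L$, $T_1T_2L$ in the multi-time, with a reflection point on each edge:
\begin{itemize}
\item $L$ leaves $K_1$ at $A$, and then leaves $K_2$ at $B$;
\item $T_1L=R_aL$ passes through $A$, and then leaves $K_2$ at $B'$;
\item $T_2L=R_bL$ enters $K_2$ at $B$, and then leaves $K_1$ at $A'$.
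\end{itemize}
Commutativity means that $R_{a'}R_bL=R_{b'}R_aL$. This last geodesic enters $K_2$ at $B'$, and then enters $K_1$ at $A'$.

To get a discrete 1-form, mark a point of $K_2$ on each of the four geodesics. Assign to an edge the signed length of the broken geodesic which joins the two marked points via the reflection point. Around the square the marked points cancel, and we are left with
\begin{equation}\label{eq: Omega}
\Omega=|AB|+|BA'|-|AB'|-|B'A'|.
\end{equation}

\begin{theorem}\label{th: closure}
For commuting tables, the closure relation $\Omega=0$ holds for all $L\in\cU$.
\end{theorem}

{\bf Example.} Take concentric Euclidean circles of radii $\rho_1<\rho_2$, and a line at the distance $p<\rho_1$ from the center. With $h_i=(\rho_i^2-p^2)^{1/2}$, we have $|AB|=|B'A'|=h_2-h_1$ and $|BA'|=|AB'|=h_2+h_1$.

\begin{theorem}\label{th: pencil}
For commuting tables and any $L\in\cU$, we have the following identity between isometries of $X$:
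\begin{equation}\label{eq: isometries}
R_{a'}R_b=R_{b'}R_a.
\end{equation}
The hyperplanes $a,a',b,b'$ are distinct and span a two-dimensional subspace $\Pi\subset V^*$. There is a quadratic form $q_\Pi$ on $\Pi$ such that
\begin{equation}\label{eq: Desargues}
q_\Pi(a)=q_\Pi(a')=0,\qquad q_\Pi(b)=Q(b),\quad q_\Pi(b')=Q(b').
\end{equation}
Every pair of distinct tangent hyperplanes of $K_2$ occurs as $(b,b')$ for some $L\in\cU$.
\end{theorem}

It remains to glue the forms $q_\Pi$ together. This is a question of affine geometry.

\begin{theorem}\label{th: interpolation}
Let $D\subset \Int E$ be convex bodies in $\bbR^d$ with $C^1$ boundaries, and let $u$ be a $C^1$ function on $\partial D\cup\partial E$. Suppose that, on every line meeting $\Int D$, the four values of $u$ are those of a polynomial of degree $\le 2$ on this line. Then $u$ is the restriction of a polynomial of degree $\le 2$ on $\bbR^d$.
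\end{theorem}

Together, these statements give our main result.

\begin{theorem}\label{th: main}
In a space form of any dimension $d\ge 2$, two nested commuting tables are confocal ellipsoids.
\end{theorem}

\section{Proofs of main theorems for commuting tables}
\label{sect: proofs}

{\em Proof of Theorem \ref{th: closure}.} As in \cite{S}, we first regard (\ref{eq: Omega}) as a $C^1$ function of four independent points $A,A'\in\partial K_1$ and $B,B'\in\partial K_2$. Each point enters two terms. On an elementary square, the gradient of these two terms with respect to that point is, up to sign, the difference of the unit velocities before and after the reflection. This difference is normal to the mirror. Hence every elementary square is a critical point of $\Omega$.

For $C^2$ tables the four points are $C^1$ functions of $L$, and it follows at once that $\Omega$ is constant. For $C^1$ tables we argue as follows. The set $\cU$ is parametrized by the pairs $(A,B)\in\partial K_1\times\partial K_2$ with $a(B)>0$. They form a connected open set, on which $\Omega$ is continuous. Fix $A$, and represent a piece of $\partial K_2$ in the affine chart as the graph of a convex function. Its gradient is continuous and of locally bounded variation. Therefore it has bounded variation on almost every segment parallel to a coordinate axis \cite[\S\S 5.10, 6.3]{EG}. Let $B$ move along such a segment. Then $L$, $R_aL$ and $R_bL$ are continuous curves of bounded variation in the space of geodesics. A transversal intersection point with a $C^1$ hypersurface is a $C^1$ function of the geodesic. So $(A,B,A',B')$ runs along a rectifiable curve consisting of critical points of $\Omega$, and $\Omega$ is constant on this curve. By continuity, it is constant on all coordinate segments, hence locally independent of $B$. In the same way, with $B$ fixed, it is locally independent of $A$. Thus $\Omega$ is constant on $\cU$.

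To find the constant, fix $A$ and let $L$ tend to a geodesic tangent to $K_1$ at $A$. Then $R_aL$ has the same limit, so that $|BB'|\to 0$. Since $|\Omega|\le 2|BB'|$, the constant is zero. \endpf

{\em Proof of Theorem \ref{th: pencil}.} The point $B$ lies on $L$ after the exit point $A$, and on $T_2L$ before the exit point $A'$. Therefore
\begin{equation}\label{eq: signs}
a(B)>0,\qquad a'(B)<0,
\end{equation}
and the hyperplanes $a$, $a'$ are distinct. The points $B$, $B'$ lie on different rays from $A$, so $b\neq b'$ by strict convexity. No hyperplane is tangent to both tables. Thus all four are distinct.

{\em The identity (\ref{eq: isometries}).} Set $S=R_{a'}R_b$ and $S'=R_{b'}R_a$. Parametrize $L$ by arc length, with $L(0)=A$. The curves $SL(t)$ and $S'L(t)$ trace the same oriented geodesic. They reach $A'$ at the times $|AB|+|BA'|$ and $|AB'|+|B'A'|$, respectively. By Theorem \ref{th: closure}, these times are equal. Hence $S=S'$ on the plane $\Lambda\subset V$ spanned by $L$.

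By (\ref{eq: reflection}),
\begin{equation}\label{eq: S-1}
Sx-x=-2b(x)\,b^\sharp-2a'(R_bx)\,a'^\sharp .
\end{equation}
The functionals $b$ and $a'\circ R_b$ are independent on $\Lambda$: the first one is non-zero there and vanishes at $B$, while $a'(R_bB)=a'(B)\ne0$. Likewise, $a$ and $b'\circ R_a$ are independent on $\Lambda$, because $b'(A)\neq 0$. Comparing the images of $\Lambda$ under $S-1$ and $S'-1$, we find
\[
\Span(b^\sharp,a'^\sharp)=\Span(a^\sharp,b'^\sharp)=:W.
\]
If $\kappa\neq0$, then $\sharp$ is invertible, so the four covectors span a plane $\Pi$. Its annihilator is complementary to $\Lambda$ and is fixed pointwise by both $S$ and $S'$. Hence $S=S'$.

If $\kappa=0$, then $W\subset\bbR^d$. The Euclidean motion $S^{-1}S'$ fixes all points of $L$ and all vectors orthogonal to $W$. The direction of $L$ is not orthogonal to $W$. So this motion fixes pointwise an affine subspace of dimension at least $d-1$. Since it preserves orientation, $S=S'$. If $\dim W=2$, then by (\ref{eq: S-1}) the fixed subspace of $S$ is $\ker b\cap\ker a'$, and that of $S'$ is $\ker a\cap\ker b'$. If $\dim W=1$, the four hyperplanes are parallel. In both cases $\dim\Pi=2$.

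{\em The form $q_\Pi$.} The restriction of $Q$ to $\Pi$ takes positive values. It is thus definite, indefinite, or of rank one. In a suitable basis, the vectors with $Q=1$ are $\pm e(\theta)$, where, respectively,
\[
e(\theta)=(\cos\theta,\sin\theta),\qquad (\cosh\theta,\sinh\theta),\qquad (1,\theta).
\]
In all three cases, the reflection in $e(\theta)$ acts on $\Pi$ by $e(t)\mapsto -e(2\theta-t)$. Therefore (\ref{eq: isometries}) implies
\begin{equation}\label{eq: angles}
\theta_a+\theta_{a'}=\theta_b+\theta_{b'}
\end{equation}
(modulo $\pi$ in the first case). Let $\sigma(t)$ stand for $\sin t$, $\sinh t$ or $t$, respectively. The quadratic form $q_0(\xi)=\det(e(\theta_a),\xi)\det(e(\theta_{a'}),\xi)$ satisfies
\begin{equation}\label{eq: q0}
q_0(e(\theta))=\sigma(\theta-\theta_a)\,\sigma(\theta-\theta_{a'}).
\end{equation}
It vanishes at $a$, $a'$, and (\ref{eq: angles}) gives $q_0(b')=q_0(b)\neq0$. So $q_\Pi=q_0/q_0(b)$ satisfies (\ref{eq: Desargues}).

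{\em All pairs occur.} Let $\cP$ be the set of ordered pairs of distinct points of $\partial K_2$. It is a connected manifold of dimension $2d-2=\dim\cU$. Consider the continuous map $\Psi:\cU\to\cP$, $L\mapsto(B,B')$. The pair $(B,B')$ determines $\Pi$. The pencil $\Pi$ contains a hyperplane disjoint from $K_1$, hence exactly two tangent hyperplanes of $K_1$. So $(B,B')$ determines the unordered pair $\{A,A'\}$. Since $A\neq A'$ and $L$ is determined by $(A,B)$, the map $\Psi$ is locally injective. By invariance of domain, its image is open.

The image is also closed. Let $\Psi(L_n)$ converge in $\cP$. We may assume that $L_n$ converges to a geodesic $L$ meeting $K_1$. If $L\notin\cU$, then $T_1L_n\to L$ as well, and $|B_nB_n'|\to0$, a contradiction. So $L\in\cU$, and the limit is $\Psi(L)$. Thus $\Psi$ is onto. \endpf

{\em Proof of Theorem \ref{th: interpolation}.} For a line $\ell$ meeting $\Int D$, denote the interpolating polynomial by $q_\ell$. We claim that, for $z\in\Int D$, the value $q_\ell(z)$ is the same for all lines $\ell$ through $z$.

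Any two such lines lie in a plane. Choose coordinates $(x,y)$ in this plane so that neither of them is vertical. On the line $y=\alpha x+\beta$, write
\[
q_\ell=q(x;\alpha,\beta)=q_0(\alpha,\beta)+q_1(\alpha,\beta)x+q_2(\alpha,\beta)x^2.
\]
The four intersection points $(x_i,y_i)$ of this line with $\partial D\cup\partial E$ are distinct and, by transversality, are $C^1$ functions of $(\alpha,\beta)$. By Lagrange's formula, so are the coefficients $q_j$. Rotate the line about one of these points, that is, vary $\alpha$ and put $\beta=y_i-\alpha x_i$. Then $q(x_i;\alpha,\beta)$ keeps the value $u(x_i,y_i)$. Therefore the polynomial $(\partial_\alpha-x\partial_\beta)q$ vanishes at $x=x_1,\ldots,x_4$. But its degree in $x$ is at most three. Hence
\begin{equation}\label{eq: transport}
(\partial_\alpha-x\partial_\beta)\,q(x;\alpha,\beta)=0\quad\text{for all }x.
\end{equation}
This says that $q_\ell(z)$ does not change when $\ell$ rotates about $z$, which proves the claim.

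We obtain a function $P$ on $\Int D$ which is a polynomial of degree $\le2$ on every chord. On any small cube it is quadratic in each coordinate, hence a polynomial. Its total degree is $\le 2$, as one sees on a line of generic direction. So $P$ is a single polynomial of degree $\le2$, and $q_\ell=P|_\ell$ for every line meeting $\Int D$. These lines cover $\partial D\cup\partial E$. \endpf

{\em Proof of Theorem \ref{th: main}.} Fix $o\in\Int K_1$, and consider the polar bodies
\[
K_i^*=\{\xi\in V^*:\ \xi(o)=-1,\ \ \xi\le0\text{ on }K_i\}
\]
in the affine space $\xi(o)=-1$. Their boundary points are the tangent hyperplanes of $K_i$, and $K_2^*\subset\Int K_1^*$. Polarity interchanges strict convexity and $C^1$ smoothness, so the $K_i^*$ have both properties. Set
\begin{equation}\label{eq: data}
D=K_2^*,\quad E=K_1^*,\qquad u=Q\ \text{ on }\partial D,\quad u=0\ \text{ on }\partial E.
\end{equation}
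Relations (\ref{eq: Desargues}) are homogeneous, so by Theorem \ref{th: pencil} these data satisfy the assumptions of Theorem \ref{th: interpolation}. After homogenization, we get a quadratic form $q$ on $V^*$ with $q=0$ on $\partial K_1^*$ and $q=Q$ on $\partial K_2^*$. Neither $q$ nor $q-Q$ vanishes identically, since $Q>0$ on both hypersurfaces.

If a non-zero polynomial of degree $\le 2$ vanishes on the boundary of a convex body, then the body is an ellipsoid. Indeed, after a change of sign the polynomial is negative at some interior point. On each line through this point it has a root on either side, so its quadratic part is positive definite. Thus $K_1^*$ and $K_2^*$ are the ellipsoids bounded by $q=0$ and $q=Q$, and $K_1$, $K_2$ are confocal ellipsoids. \endpf

\section{Basic construction in the infinitesimal case}
\label{sect: inf results}

From now on $d=2$, and all tables are {\em smooth}, by which we mean that their boundaries are $C^\infty$ curves of positive geodesic curvature. We write $O(t^\infty)$ for a quantity which is $O(t^N)$ for every $N$. The first observation is that Theorem \ref{th: interpolation} only needs lines which are almost tangent to $D$.

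\begin{theorem}\label{th: inf interpolation}
Let $D\subset\Int E$ be convex bodies in $\bbR^2$ with $C^\infty$ boundaries of positive curvature, and let $u$ be a $C^\infty$ function on $\partial D\cup\partial E$. Suppose that, on the lines cutting a chord of length $t$ from $D$, the third divided difference of the four values of $u$ is $O(t^\infty)$, uniformly as $t\to0$. Then $u$ is the restriction of a polynomial of degree $\le2$.
\end{theorem}

Let $C$ be the circle of oriented geodesics which are tangent to $K_1$ and have $K_1$ on their left. Near $C$, choose smooth coordinates $(\tau,I)\in(\bbR/\bbZ)\times\bbR$ on the space of geodesics such that the standard invariant area form is $\omega=d\tau\wedge dI$, and $\cU$ is given by $I>0$. Put $\eta=\sqrt I$. A geodesic in $\cU\cup C$ near $C$ is also described by the arc length parameter $s$ of its exit point $A$ and by its angle $\varphi\ge0$ with $\partial K_1$. Since the curvature is positive, $I$ is $\varphi^2$ times a positive smooth function. So $(\tau,\eta)$ and $(s,\varphi)$ define the same smooth structure on this one-sided collar of $C$, and we use this structure below.

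The map $T_1$ is smooth on the collar, because it replaces $L$ by the geodesic through $A$ with the angle $-\varphi$. If $T_2C=C$, then $T_2$ multiplies $I$ by a positive smooth function, so it is smooth on the collar as well. We call a smooth function {\em flat} if its Taylor series vanishes along $C$, and write $\simeq$ for equality up to flat terms.

\begin{theorem}\label{th: flat}
Let $K_1\subset\Int K_2$ be smooth tables on a surface of constant curvature. If $T_2C=C$ and $T_1T_2\simeq T_2T_1$, then the tables are confocal ellipses.
\end{theorem}

\begin{definition}
A convex body $c\subset \Int K$ is a {\em caustic} of the table $K$ if the billiard map preserves the circle of oriented support geodesics of $c$ which have $c$ on their left.
\end{definition}

In the next statement, no commutativity is assumed.

\begin{theorem}\label{th: caustics}
Let $K_1\subset\Int K_2$ be smooth tables in the Euclidean plane, on the sphere, or in the hyperbolic plane. Suppose that they have a sequence of common caustics converging to $K_1$ in the Hausdorff metric. Then the tables are confocal ellipses.
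\end{theorem}

By Lazutkin's theorem \cite{L}, every smooth planar table $K_1$ is a limit of its own caustics. Theorem \ref{th: caustics} says that, unless $K_1$ is an ellipse, a given larger table loses all those which are close enough to $K_1$.

\section{Proofs of main theorems in the infinitesimal case}
\label{sect: inf proofs}

{\em Proof of Theorem \ref{th: inf interpolation}.} Represent a small arc of $\partial D$ as a graph $y=h(x)$ with $h''\ne0$. Parametrize its secants $y=\alpha x+\beta$ by the abscissas $x_1<x_2$ of the intersection points, and put $t=x_2-x_1$. Let $x_3$, $x_4$ be the abscissas of the intersections with $\partial E$. The cubic polynomial interpolating $u$ is
\[
p=q+\Delta x^3,\qquad q=q_0+q_1x+q_2x^2,
\]
where $\Delta$ is the third divided difference. The quantities $\alpha$, $\beta$, $x_3$, $x_4$, $q_j$, $\Delta$ are smooth in $(x_1,x_2)$ up to the diagonal $t=0$, since divided differences of smooth functions are smooth.

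Let $\cN$ be the ideal of smooth functions vanishing to infinite order at $t=0$. By assumption, $\Delta\in\cN$. We have $\partial\beta/\partial x_1=-x_2\,\partial\alpha/\partial x_1$ and $\partial\beta/\partial x_2=-x_1\,\partial\alpha/\partial x_2$, and both derivatives of $\alpha$ equal $h''/2$ on the diagonal. So the Jacobian of $(x_1,x_2)\mapsto(\alpha,\beta)$ is $t$ times a non-vanishing function. It follows that $\partial_\alpha$ and $\partial_\beta$ preserve $\cN$.

As in the proof of Theorem \ref{th: interpolation}, the polynomial $(\partial_\alpha-x\partial_\beta)p$ vanishes at the four points $x_i$. Comparing the coefficients of $x^4$, we get
\[
(\partial_\alpha-x\partial_\beta)p=-(\partial_\beta\Delta)\prod_{i=1}^4(x-x_i).
\]
Thus (\ref{eq: transport}) holds modulo $\cN$. In components,
\[
\partial_\alpha q_0\equiv0,\qquad \partial_\alpha q_1\equiv\partial_\beta q_0,\qquad
\partial_\alpha q_2\equiv\partial_\beta q_1,\qquad \partial_\beta q_2\equiv0 .
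\]
Differentiating, we find
\begin{equation}\label{eq: prolong}
\partial_\beta q_2\equiv\partial_\beta^2q_1\equiv\partial_\beta^3q_0\equiv0.
\end{equation}
For $t>0$, consider the following polynomial in $(x,y)$:
\[
P=q+w\,\partial_\beta q+\tfrac12w^2\,\partial_\beta^2q,\qquad w=y-\alpha x-\beta.
\]
By (\ref{eq: prolong}), its terms of degree greater than two have coefficients in $\cN$, and $\partial_\beta P=\frac12w^2\partial_\beta^3q\equiv0$. Since $(\partial_\alpha-x\partial_\beta)w=0$, we also have $\partial_\alpha P\equiv x\,\partial_\beta P\equiv0$. So the derivatives of the coefficients of $P$ with respect to $x_1$, $x_2$ are $O(t^\infty)$. Consequently, as $t\to0$, the polynomial $P$ converges to a polynomial $P_0$ of degree $\le 2$, which is the same at all points of the arc.

At the four intersection points, $P=u-\Delta x_i^3$. In the limit, $P_0=u$ on the arc of $\partial D$ and at all points where its tangent lines meet $\partial E$. If two such arcs overlap, the difference of their polynomials has, on each common tangent line, a double zero and two further zeros. It therefore vanishes on infinitely many lines, hence identically. So one polynomial serves for all of $\partial D$ and $\partial E$. \endpf

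{\em Proof of Theorem \ref{th: flat}.} The points $A,B,A',B'$ and the isometries $S=R_{a'}R_b$, $S'=R_{b'}R_a$ are defined as before and are smooth functions of $(s,\varphi)$. At $\varphi=0$ we have $B=B'$, and $a$, $a'$ are the two tangents from $B$ to $K_1$. The map $s\mapsto B(s,0)$ is a diffeomorphism of $\partial K_1$ onto $\partial K_2$. The derivatives of $B$ and $B'$ with respect to $\varphi$ at $\varphi=0$ are non-zero and opposite. Hence $|BB'|$ is comparable to $\varphi$, and $\{B,B'\}$ runs through all pairs of sufficiently close points of $\partial K_2$.

By assumption, $SL\simeq S'L$ as oriented geodesics. The first one contains $A'$, the second one contains $B'$, and $|A'B'|$ is bounded away from zero. So both agree with the geodesic $B'A'$ up to flat terms. Therefore the gradient of $\Omega$ with respect to the four points is flat. Since $\Omega=0$ at $\varphi=0$, we get the closure relation $\Omega\simeq0$. As before, this gives $SL(t)\simeq S'L(t)$ for the parametrized geodesics. An orientation preserving isometry of $X$ is determined, and smoothly so, by the image of one unit vector. Thus $S\simeq S'$.

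For small $\varphi$, the geodesics $b$ and $a'$ meet transversally at a point $O$ near $B$, and $a$ and $b'$ meet transversally at a point $O'$ near $B$. So $S$ and $S'$ are rotations about $O$ and $O'$ which stay away from the identity. It follows that $O\simeq O'$, and that the angles from $b$ to $a'$ and from $a$ to $b'$ agree modulo $\pi$ up to flat terms.

Let $Z$ be the intersection point of $b$ and $b'$ near $B$. These geodesics make an angle comparable to $\varphi$, and $O\in b$, $O'\in b'$. Hence $|ZO|$ and $|ZO'|$ are $O(\varphi^\infty)$. So the two tangents from $Z$ to $K_1$ differ from $a$ and $a'$ by $O(\varphi^\infty)$. We conclude that the directions of the four tangents from $Z$ to the two tables satisfy (\ref{eq: angles}) with an error $O(\varphi^\infty)$.

On the pencil of geodesics through $Z$, take the form (\ref{eq: q0}) vanishing at the two tangents to $K_1$. The value $q_0(b)$ is bounded away from zero. The form $q_0/q_0(b)$ satisfies three of the relations (\ref{eq: Desargues}) exactly, and the fourth one up to $O(\varphi^\infty)$. In the dual plane, the four points have mutual distances at least ${\rm const}\cdot\varphi$, and the chord of $K_2^*$ has length comparable to $\varphi$. So the data (\ref{eq: data}) satisfy the assumption of Theorem \ref{th: inf interpolation}. We finish as in the proof of Theorem \ref{th: main}. \endpf

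{\em Proof of Theorem \ref{th: caustics}.} We start with the normal form of $T_1$ near $C$, due to Lazutkin \cite{L} and Marvizi and Melrose \cite{MM}, and recall its derivation. We have
\[
T_1(\tau,\eta)=\big(\tau+\gamma(\tau)\eta+O(\eta^2),\ \eta+O(\eta^2)\big).
\]
Here $\gamma$ does not vanish, since $L$ and $T_1L$ make the angle $2\varphi$, and the second component is dictated by the invariance of $\omega=2\eta\,d\tau\wedge d\eta$. The operator $T_1^*-1$ raises the order of formal series in $\eta$. Hence $Y=\log T_1^*$ is a well defined formal vector field,
\[
Y=\big(\gamma(\tau)\eta+O(\eta^2)\big)\partial_\tau+O(\eta^2)\,\partial_\eta.
\]
The coefficients of $\exp(kY)\omega$ are polynomials in $k$ which are constant on $\bbZ$, so $Y$ preserves $\omega$. The closed form $\iota_Y\omega$ vanishes on $\eta=0$. It is therefore exact, with a primitive $H=\frac23\gamma\eta^3+O(\eta^4)$.

By Borel's lemma, realize $H$ as a smooth function. Its Hamiltonian vector field is smooth, and the time one map is $\simeq T_1$. The function $H^{1/3}$ is a smooth coordinate, and the vector field is $H^{1/3}$ times a non-vanishing field tangent to the level circles. Let $x\in\bbR/\bbZ$ be the angle variable on these circles, and $y\ge0$ the frequency. Then $(x,y)$ are smooth coordinates on the collar, $H$ is a function of $y$, and
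\begin{equation}\label{eq: normal form}
T_1(x,y)\simeq(x+y,y).
\end{equation}

Let $C_n\subset\cU$ be the circles of support geodesics of the common caustics. They are invariant under both maps and converge to $C$, so $T_2C=C$. Each $C_n$ is a graph over the direction angle of lines in the affine chart. In particular, it has a point over every value of $x$. Put $\epsilon_n=\max_{C_n}y>0$. We claim that
\begin{equation}\label{eq: oscillation}
y=\epsilon_n+O(\epsilon_n^\infty)\quad\text{on }C_n.
\end{equation}
Fix $N$. By (\ref{eq: normal form}), any lifted $T_1$-orbit $(x_k,y_k)$ in $C_n$ satisfies
\[
x_k-x_0=ky_0+O(k^2\epsilon_n^{2N}).
\]
On the other hand, $T_1$ acts on $C_n$ as an orientation preserving homeomorphism. So the displacements of any two orbits, measured by the direction angle, differ by less than one full turn. Measured by $x$, they differ by at most a constant independent of $k$ and $n$. Taking $k=\lceil\epsilon_n^{-N}\rceil$, we see that the values of $y_0$ at any two points of $C_n$ differ by $O(\epsilon_n^N)$. This proves (\ref{eq: oscillation}).

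Since $T_2C_n=C_n$, the smooth function $y\circ T_2-y$ is $O(\epsilon_n^\infty)$ on $C_n$. For each fixed $x$, it is thus $O(y^\infty)$ along a sequence of positive values $y\to0$. So all its Taylor coefficients in $y$ vanish, and $H\circ T_2\simeq H$. The map $T_2$ also preserves $\omega$. Hence, up to flat terms, it preserves the Hamiltonian vector field of $H$ and commutes with its time one map. This means that $T_1T_2\simeq T_2T_1$, and Theorem \ref{th: flat} applies. \endpf

\section{Example: outer billiards in the hyperbolic plane}
\label{sect: outer}

The same scheme works when the action is an area. Let $K_1\subset\Int K_2$ be smooth tables in the hyperbolic plane. For a point $z\notin K_i$, draw the tangent ray from $z$ which has $K_i$ on its left. The outer billiard map $F_i$ sends $z$ to its image under the half-turn about the point of tangency. We say that $F_1$ and $F_2$ commute if $F_1$ maps the exterior of $K_2$ onto itself, and $F_1F_2=F_2F_1$ there. Outer billiards in the hyperbolic plane, and the pencils of conics which appear below, were studied in \cite{T2}. The following is the hyperbolic counterpart of the main theorem of \cite{T1}.

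\begin{theorem}\label{th: outer}
If $F_1$ and $F_2$ commute, then in the Klein model $\partial K_1$ and $\partial K_2$ are ellipses which belong to one pencil of conics with the absolute.
\end{theorem}

{\em Proof.} In this proof small letters denote points, and $J_a$ is the half-turn about $a$. Let $a,a'\in\partial K_1$ be the points of tangency for $z$ and $F_2z$, and let $b,b'\in\partial K_2$ be those for $z$ and $F_1z$. The isometries $S=J_{a'}J_b$ and $S'=J_{b'}J_a$ agree at $z$. So $S^{-1}S'$ is a rotation about $z$ by some angle $\Omega(z)$. By the Gauss--Bonnet formula, this angle is, up to sign and modulo $2\pi$, the oriented area of the quadrilateral $z$, $F_1z$, $F_2F_1z$, $F_2z$. We prove the closure relation $\Omega=0$.

Let $v(t)$ be a parallel vector field along a curve $z(t)$. Then $J_{a(t)}v(t)$ is parallel along $F_1z(t)$. Indeed, the derivative of $J_{a(t_0)}J_{a(t)}$ at $t=t_0$ is an infinitesimal translation along the tangent to $K_1$ at $a(t_0)$. The covariant derivative of this Killing field vanishes on its axis, which contains $z(t_0)$. The same applies to $F_2$. So $Sv(t)$ and $S'v(t)$ are parallel along one and the same curve, and $\Omega$ is constant. Now let $z$ tend to $\partial K_2$, a curve which is preserved by $F_1$. In the limit, $b=z$, $a'=a$ and $b'=J_az$. Hence $S'=(J_aJ_zJ_a)J_a=J_aJ_z=S$, and the constant is zero.

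Thus $J_{a'}J_b=J_{b'}J_a$ for all $z$. Both sides are non-trivial translations, so the four points lie on their common axis, and their arc length parameters satisfy (\ref{eq: angles}). In the hyperboloid model, the axis consists of the vectors $(\cosh\theta,\sinh\theta)$ in a suitable basis of its plane. The quadratic form with the values $\sinh(\theta-\theta_b)\sinh(\theta-\theta_{b'})$ vanishes at $b$, $b'$, and takes equal non-zero values at $a$, $a'$. In the Klein chart $x_0=1$, set $u=0$ on $\partial K_2$ and $u=1-|x'|^2$ on $\partial K_1$. We have shown that the four values of $u$ on the line $aa'$ are those of a quadratic polynomial.

These lines include all those cutting short chords from $K_1$. To see this, note that $z$ and $F_2z$ lie on the tangent to $K_2$ at $b$, at the signed distances $-t$ and $t$ from $b$. The map $z\mapsto a$ is a submersion whose fibers, the tangent rays of $K_1$, cross $\partial K_2$ once and transversally. Therefore $(b,t)\mapsto(a,a')$ is a diffeomorphism of a neighborhood of $t=0$ onto a neighborhood of the diagonal, and $t\mapsto -t$ interchanges $a$ and $a'$.

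By Theorem \ref{th: inf interpolation} with $D=K_1$ and $E=K_2$, there is a quadratic polynomial $P$ such that $P=0$ on $\partial K_2$ and $P=1-|x'|^2$ on $\partial K_1$. As in the proof of Theorem \ref{th: main}, both curves are ellipses. The pencil they span contains the absolute $|x'|=1$. \endpf

\section{Conclusions}

We have seen that, for billiards, the closure relation carries enough information to classify commuting pairs. It yields the commuting billiard conjecture for strictly convex $C^1$ tables in all space forms, and its infinitesimal version yields the rigidity of tables with common caustics.

Several questions are not answered here. We do not treat tables with corners or flat pieces; in the Euclidean plane, piecewise $C^4$ convex tables are covered by \cite{G1}. We do not know whether Theorem \ref{th: caustics} remains true when the common caustics accumulate at an interior caustic. Finally, we do not address the version of Tabachnikov's problem for outer billiards in $\bbR^{2n}$ with $n\ge2$ \cite{T3}.

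\end{document}
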